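\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
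\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\MGL}{\operatorname{MGL}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\odd}[1]{\langle #1\rangle}

\title[Equivariant Cobordism over the Complex Numbers]{Equivariant Cobordism over the Complex Numbers and Unbounded Torsion of Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over the complex numbers, equivariant algebraic cobordism satisfies neither localization nor descent along envelopes for any group that contains a nontrivial torus. It also differs from equivariant $\MGL$. For the multiplicative group, localization fails on a smooth projective variety, by a group of uncountable rank. The cause is a quotient of a Chow group of a complex variety whose $p$-primary torsion has unbounded exponent modulo its divisible part. In the other direction, we show that localization follows from finite generation of Chow groups.
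\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we decide whether the \emph{equivariant algebraic cobordism} $\Omega^G_*$ of complex varieties has a \emph{localization sequence} and a \emph{descent sequence}. For a connected linear algebraic group $G$, each of them is exact for all $G$-schemes if and only if $G$ is unipotent. The answer comes from a theorem on torsion of algebraic cycles, whose proof takes up most of the article.

The theory $\Omega^G_*$ was introduced by Deshpande \cite{De}, Krishna \cite{Kr}, and Heller and Malag\'on-L\'opez \cite{HM}. It is the inverse limit of the cobordism groups of Levine and Morel \cite{LM} over Totaro's approximations to the Borel construction. In Chow theory the analogous limit stabilizes in each degree \cite{EG}, so exact sequences pass to it. In cobordism it does not stabilize. Exactness of
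\[ \Omega^G_*(D)\longrightarrow \Omega^G_*(X)\longrightarrow \Omega^G_*(X\smallsetminus D)\longrightarrow 0 \]
was asserted in \cite[Theorem 20]{HM}, but the proof has a gap at the middle term. Krishna proved exactness on the right and doubted it in the middle \cite[\S\,5]{Kr}. Gonz\'alez and Karu met the same obstacle when they constructed operational equivariant cobordism. They had proved descent for $\Omega_*$ in \cite{GKdescent}, but could not carry it over to $\Omega^G_*$ \cite[\S\,5.4]{GK}. Khan and Ravi \cite{KR} later constructed a motivic theory $\MGL^G_*$ that satisfies localization and maps onto $\Omega^G_*$. They showed that the two agree when rational coefficients are taken before the limit. They list the integral comparison and the localization sequence as open problems.

We give negative answers to all three questions over $\CC$, and over every algebraically closed field of transcendence degree at least seven over $\QQ$. This is Theorem~\ref{thm.main}. It applies to every $G$ that contains $\Gm$, and each failure is measured by a group of uncountable rank. For $G=\Gm$, the scheme $X$ above is a smooth projective variety of dimension ten and $D$ is a smooth divisor.

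The link with cycles is the following. A character of weight $p$ has first Chern class $t(p-\theta)$, where $\theta$ is divisible by $t$. Hence completing at $t$ modulo this class involves completing at $p$. That operation behaves badly on a group whose $p$-primary torsion is not the sum of a divisible group and a group of finite exponent. The difficulty is to find such a group when the ground field is algebraically closed. Algebraically trivial cycles are then divisible, and one cannot create torsion by enlarging the field. Non-divisible homologically trivial cycles were discovered by Bloch and Esnault \cite{BE}, and infinite families of them by Schoen \cite{Schoen} and Totaro \cite{Totaro}. Their products with torsion points give infinite torsion, but it is divisible. Schreieder \cite{Schreieder} and Alexandrou \cite{Al} found infinitely many non-divisible torsion classes, of a fixed order on a given variety. We need all orders $p^n$ on one variety.

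We construct a smooth projective complex variety $Y$, with smooth closed subschemes $Z$ and $W$, such that the group
\[ \CH^4(W)\,\big/\,\{\,w|_W \;:\; w\in \CH^4(Y),\ w|_Z=0\,\} \]
has torsion of this kind (Theorem~\ref{thm.torsion} and Corollary~\ref{cor.torsion}). The cycles $w$ that matter are cubes of graphs of isogenies of degree $p^n$, placed in special fibers of a family of abelian varieties. Restriction to $W$ contracts two of the three factors and produces the multiple $p^n$. The condition $w|_Z=0$ separates these cubes from all other cycles.

Several older ideas enter the proof. Cycles in special fibers go back to Schoen \cite{SchoenCM}. Telling such cycles apart by their fields of definition is the method of that paper and of Nori \cite{Nori}. Our use of generic points and holomorphic forms comes from Mumford \cite{Mu} and Bloch and Srinivas \cite{BS}. We also need a bound on divisibility that is uniform in $n$. In place of the $p$-adic Hodge theory of \cite{BE}, we obtain it from one period of a holomorphic form, taken over a modular symbol in the sense of Shokurov \cite{Sh}.

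Some infinite generation of Chow groups is unavoidable in any counterexample. Adapting a topological argument of Landweber \cite{La}, we prove localization under a finite generation hypothesis (Theorem~\ref{thm.positive}). This covers toric varieties. It covers all actions over number fields if Bass's conjecture for Chow groups holds. We do not settle the case of the ground field $\Qb$, or the case of finite groups over $\CC$.

In \S\,\ref{sec.defect} we reduce the three questions to one about the image of a pull-back. The isogeny cycles are studied in \S\,\ref{sec.cycles}, and the torsion theorem is deduced in \S\,\ref{sec.torsion}. The counterexamples are assembled in \S\,\ref{sec.failure}, and \S\,\ref{sec.positive} contains the positive result.

\section{Localization and Descent in Equivariant Cobordism}\label{sec.defect}

\subsection{Notation and Conventions}

\subsubsection{}
Fields have characteristic zero and schemes are quasiprojective. For a linear algebraic group $G$, every $G$-scheme is assumed to carry an ample $G$-linearizable line bundle. On smooth schemes, upper indices denote codimension.

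\subsubsection{}
We write $\LL$ for the Lazard ring. From \cite{LM} we use the localization sequence, the extended homotopy property, and the projective bundle and excess intersection formulas for $\Omega_*$. We also use the isomorphisms $\Omega_*\otimes_\LL\ZZ\cong\CH_*$ and $\Omega_0\cong\CH_0$, and the morphism of oriented theories $\Omega^*\to K^0[\beta,\beta^{-1}]$. The formal group law of the latter theory is $u+v-\beta uv$. The image of a cobordism class $\zeta$ in the Chow group is written $\bar\zeta$.

\subsubsection{}
Choose a good system of representations $(V_i,U_i)$ of $G$ as in \cite[\S\,4]{GK}. For a $G$-scheme $X$ put $X_i=X\times^GU_i$. By definition
\[ \Omega^G_*(X)=\varprojlim_i\Omega_*(X_i), \]
where the gradings are shifted and the limit is formed degree by degree. It does not depend on the system. We call $X_i$ the $i$th \emph{level} of $X$.

For $T=\Gm$ we take $U_i=\Aff^i\smallsetminus\{0\}$, and we let $t$ be the first Chern class of the standard character. If $T$ acts trivially on a smooth scheme $W$, then $\Omega_T^*(W)$ is the ring of graded power series in $t$ over $\Omega^*(W)$. Passing to the $i$th level is reduction modulo $t^i$.

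\subsubsection{}\label{induction}
Let $H\subset G$ be a closed subgroup and $X$ an $H$-scheme. A good system for $G$ is also one for $H$, and $(G\times^HX)\times^GU_i=X\times^HU_i$. Hence $\Omega^G_*(G\times^HX)\cong\Omega^H_*(X)$ up to a shift of degree, level by level and naturally in $X$.

\subsection{The Defect of a Homomorphism}

The two properties in question are the following.

$\operatorname{(L)}$ For every invariant closed subscheme $i:D\to X$, the sequence
\begin{equation}\label{eq.L}
\Omega^G_*(D)\xrightarrow{i_*}\Omega^G_*(X)\longrightarrow\Omega^G_*(X\smallsetminus D)\longrightarrow0
\end{equation}
is exact.

$\operatorname{(D)}$ For every projective equivariant envelope $\tilde X\to X$ in the sense of \cite[\S\,5.1]{GK}, the sequence
\begin{equation}\label{eq.D}
\Omega^G_*(\tilde X\times_X\tilde X)\xrightarrow{p_{1*}-p_{2*}}\Omega^G_*(\tilde X)\longrightarrow\Omega^G_*(X)\longrightarrow0
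\end{equation}
is exact.

\begin{definition}
Let $\phi$ be the limit of a morphism $(\phi_i)$ of inverse systems. Its \emph{defect} is the group $\Def(\phi)=(\varprojlim\im\phi_i)/\im\phi$.
\end{definition}

Localization holds at every level, so $\Def(i_*)$ is the homology of (\ref{eq.L}) at the middle term. The next lemma turns a defect of a pull-back into a defect of a push-forward.

\begin{lemma}\label{lem.pull.push}
Let $T=\Gm$, let $V$ be a smooth projective $T$-variety, and let $h:S\to V$ be the inclusion of a smooth invariant closed subscheme $S\neq V$. Let $T$ act trivially on $\PP^1$, and let $X$ be the blowup of $V\times\PP^1$ along $S\times\{0\}$. Let $i:D\to X$ be the disjoint union of $V\times\{\infty\}$ and the strict transform $V'$ of $V\times\{0\}$. Then $\Def(h^*)$ embeds in $\Def(i_*)$.
\end{lemma}

\begin{proof}
Let $j:Q\to X$ be the exceptional divisor and $q:Q\to S$ its projection. We show that $j_*q^*$ induces the embedding.

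We have $\cO(Q)\cong\cO(V\times\{\infty\}-V')$. By the formal group law, $[Q]$ lies in the ideal generated by $[V\times\{\infty\}]$ and $[V']$. Therefore $j_*q^*h^*y=y\cdot[Q]$ lies in the image of $i_*$ for every class $y$ on $V$. This holds at each level and also in the limit, so the map of defects is defined.

Now let $g\in\Omega_T^*(S)$ and suppose that $j_*q^*g=i_*y'$. We must show that $g\in\im h^*$. The divisors $Q$ and $V'$ meet transversally in a hyperplane bundle $Q'$ of the projective bundle $Q\to S$. Moreover $\cO(Q)|_Q\cong\cO(-V')|_Q$. Write $c_1(\cO(-V'))=\epsilon\, c_1(\cO(V'))$, where $\epsilon\in\Omega^0_T(X)$ is a unit. Restricting the equation to $Q$, we find that $(\epsilon\, q^*g)|_{Q'}$ and $y'|_{Q'}$ have the same push-forward to $Q$. That push-forward is injective by the projective bundle formula. So the class $y''=\epsilon^{-1}y'|_{V'}$ restricts to $q^*g$ on $Q'$.

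The map $\pi:V'\to V$ is the blowup along $S$, with exceptional divisor $Q'$. The excess intersection formula reads $h^*\pi_*y=q_*(c\cdot y|_{Q'})$, where $c$ is the top Chern class of the excess bundle. Applying it to $y''$ and to $1$ gives
\[ h^*\pi_*y''=g\cdot h^*\pi_*1. \]
At each level $\pi_*1-1$ is supported in positive codimension, so it is nilpotent. Thus $\pi_*1$ is a unit and $g\in\im h^*$.
\end{proof}

\begin{lemma}\label{lem.descent}
Let $i:D\to X$ be an invariant closed subscheme of a $G$-scheme, and let $G$ act trivially on $\PP^1$. Then $\Def(i_*)$ embeds in the middle homology of $(\ref{eq.D})$ for the envelope
\begin{equation}\label{eq.envelope}
X\sqcup X\sqcup(D\times\PP^1)\longrightarrow (X\times\{0,\infty\})\cup(D\times\PP^1)\subset X\times\PP^1.
\end{equation}
\end{lemma}

\begin{proof}
At each level and in the limit, the image of $p_{1*}-p_{2*}$ consists of the triples
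\[ (i_*\alpha,\ i_*\alpha',\ -\alpha\times[0]-\alpha'\times[\infty]), \]
where $\alpha$ and $\alpha'$ are classes on $D$. Since $[0]=[\infty]$, a triple $(g,-g,0)$ has this form exactly when $g\in\im i_*$. If it has this form at every level, then it pushes forward to zero. Hence $g\mapsto(g,-g,0)$ gives the embedding.
\end{proof}

\section{Isogeny Cycles}\label{sec.cycles}

In this section the ground field is an algebraic closure $K$ of the rational function field $\QQ(\lambda,\kappa,\mu,\nu,a,a',\rho_0)$. We write $K_\lambda$ for the algebraic closure of $\QQ(\lambda)$ in $K$. We fix an embedding $\Qb\subset\CC$. The cohomology of a $\Qb$-scheme means that of its complex points, with rational coefficients unless we say otherwise.

\subsection{Cohomology of Models}

A \emph{model} of an algebraically closed subfield $K'\subset K$ is a smooth affine $\Qb$-variety $M$ such that $\cO(M)\subset K'$ and $K'$ is algebraic over $\Qb(M)$. A smooth $K$-scheme $V$ spreads out to a smooth scheme $V_M$ over every sufficiently large model of $K$. We put
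\[ \HH^*(V)=\varinjlim_M H^*(V_M). \]
The cycle class $\CH^j(V)\to\HH^{2j}(V)$ commutes with pull-backs and with projective push-forwards. If $V$ is defined over a subfield $K_0\supset\Qb$, it also commutes with the automorphisms of $K$ over $K_0$.

\begin{lemma}\label{lem.spread}
Let $V\to M$ be a smooth morphism to a smooth $\Qb$-variety. Let $\alpha$ be a cohomology class on $V$ with coefficients in a local system of $\QQ$-vector spaces. Suppose that $\alpha$ vanishes after some dominant generically finite base change of $M$. Then:
\begin{enumerate}
\item $\alpha$ vanishes over a dense open subset of $M$.
\item $\alpha$ vanishes over a dense open subset of any smooth irreducible divisor $M_0\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base change is finite \'etale over a dense open set, and the transfer gives (1). For (2), shrink $M$ around the generic point of $M_0$, so that $M_0$ is principal and $\alpha$ vanishes over its complement. Then $\alpha=i_*\alpha'$, where $i$ is the inclusion of the preimage of $M_0$. The normal bundle of $i$ is trivial, so $i^*i_*\alpha'=0$.
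\end{proof}

\subsection{The Varieties and the Cycles}

For $x\neq0,1$ let $E_x$ be the elliptic curve $v^2=u(u-1)(u-x)$. Let $\VV_x=H^1(E_x)$, viewed as a local system. Consider the affine curve and the function
\[ C:\ \eta^2=\rho(\rho-1)(\rho-\kappa),\qquad x=\mu+\nu\rho. \]
Thus $x$ is a double cover of the affine line, branched at $\mu$, $\mu+\nu$ and $\mu+\nu\kappa$. Its involution is $\iota:\eta\mapsto-\eta$. Let $B\subset C$ be the open set where $x\neq0,1$. Let $\cE\to B$ be the family of the curves $E_x$, and put
\[ A=\cE\times E_\lambda\longrightarrow B. \]
We write $\cE^m$ and $A^m$ for fiber powers over $B$. Only $m=1$ and $m=3$ will occur.

The inversions in the $2m$ elliptic factors, together with $\iota$, generate a group $\Lambda_m\cong(\ZZ/2)^{2m+1}$ of automorphisms of $A^m$. Let $\sgn$ be the character that is $-1$ on each of these generators. We call the $\sgn$-eigenspace in cohomology the \emph{odd part}.

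\begin{definition}
For $w\in\CH^{m+1}(A^m)$, we denote by $\odd{w}$ the projection of its cycle class to the odd part of $\HH^{2m+2}(A^m)$.
\end{definition}

Put $\WW=\VV_x\otimes\VV_\lambda$. The inversion of an elliptic curve acts by $-1$ on $H^1$ and by $+1$ on $H^0$ and $H^2$. So the Leray spectral sequence identifies the odd part of $\HH^{2m+2}(A^m)$ with the $\iota$-anti-invariant part of $\varinjlim H^2(B_M,\WW^{\otimes m})$.

For general complex values of the parameters, $\cE^m$ carries the holomorphic form of top degree
\[ \omega_m=\frac{d\rho}{\eta}\wedge\frac{du_1}{v_1}\wedge\dots\wedge\frac{du_m}{v_m}. \]
It changes sign under $\iota$ and under each inversion. The form $d\rho/\eta$ is holomorphic on the completion of $C$. The area $\int_{E_x}|du/v|^2$ grows logarithmically at $x=0,1$ and tends to zero at $x=\infty$. Hence $\omega_m$ is square integrable, and it extends holomorphically to every smooth compactification of $\cE^m$. We will often use that a nonzero holomorphic form on a smooth projective variety has nonzero class on every dense Zariski open subset.

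Fix an odd prime $p$. For each $n\geq1$ choose $c_n\in K_\lambda$ and a cyclic isogeny $g_n:E_\lambda\to E_{c_n}$ of degree $p^n$. The $c_n$ are distinct, because $E_\lambda$ has no complex multiplication. Choose $b_n\in B(K)$ with $x(b_n)=c_n$. Let
\[ \Gamma_n\subset E_{c_n}\times E_\lambda \]
be the graph of $g_n$, placed in the fiber of $A$ over $b_n$. Its power $\Gamma_n^m$ is a cycle of codimension $m+1$ on $A^m$.

\subsection{Algebraic Equivalence}

\begin{lemma}\label{lem.alg}
If $w\in\CH^{m+1}(A^m)$ is algebraically trivial, then $\odd{w}=0$.
\end{lemma}

\begin{proof}
Give $(\lambda,\kappa,\mu,\nu)$ general complex values. The curve $B$ is affine, and $\WW^{\otimes m}$ has no invariants on it because $m$ is odd. So the odd cohomology of the complex variety $A^m$ is concentrated in degree $2m+1$. It forms a local system $\TT$ on an open subset of the space of parameters.

We claim that, at a very general point, the pure Hodge structure $W_{2m+1}\TT$ has no nonzero substructure of level at most one. By \cite{Zu}, it is a direct sum of Tate twists of
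\[ H_j\otimes\Sym^l\VV_\lambda,\qquad j,l\in\{1,3\}, \]
where $H_j$ is the anti-invariant part of the parabolic cohomology of $\Sym^j\VV_x$ on $B$. Regard $H_j$ as a local system in the branch point $\mu+\nu\kappa$. It is then the middle convolution, with the quadratic Kummer character, of the twist of $\Sym^j\VV_x$ by $\sqrt{(x-\mu)(x-\mu-\nu)}$. By a theorem of Katz \cite[\S\S\,2.8--2.9]{Ka}, the middle convolution of an absolutely irreducible local system of rank at least two is absolutely irreducible. Since $\lambda$ varies independently, each $H_j\otimes\Sym^l\VV_\lambda$ is irreducible.

At a very general point, Hodge tensors remain Hodge under parallel transport. So the sum of all substructures of level at most one in $H_j\otimes\Sym^l\VV_\lambda$ is stable under monodromy. It is a proper subspace, because $H_j$ contains the class of $\omega_j$, of type $(j+1,0)$. It is therefore zero, and the claim follows.

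We may assume that $w$ is the difference of two fibers of a cycle on $A^m\times R$, where $R$ is a smooth projective connected curve. Spread this out over a model $M$ on which the families are topologically locally trivial. The odd class of the cycle lies in the middle term of the exact sequence
\[ H^1(M,\TT)\longrightarrow H^1(R_M,\TT)\longrightarrow H^1(R_\tau)\otimes\TT_\tau, \]
where $\tau\in M(\CC)$ is very general. Its image on the right is algebraic, so it defines a morphism of Hodge structures $H^1(R_\tau)(-m)\to W_{2m+1}\TT_\tau$. This morphism vanishes by the claim. Hence the class comes from $M$, and its restrictions to any two sections of $R_M\to M$ agree.
\end{proof}

\subsection{A Uniform Bound on Divisibility}

\begin{proposition}\label{prop.period}
There is an integer $N_0\geq1$ with the following property. If $m\in\{1,3\}$, $n\geq1$, $w\in\CH^{m+1}(A^m)$, and $\odd{w}=r\odd{\Gamma_n^m}$ with $r\in\QQ$, then $N_0r\in\ZZ$. In particular $\odd{\Gamma^m_n}\neq0$.
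\end{proposition}

\begin{proof}
Fix algebraically independent real values of the six parameters other than $\lambda$, with $\kappa>1$, $0<\mu<1$ and $\nu>0$. In this proof $C$, $B$ and $\cE$ denote the resulting complex varieties. Fix a smooth projective compactification $\cX$ of $\cE^m$. Let $\Pi\subset\CC$ be the group of periods of $\omega_m$ on $H_{m+1}(\cX,\ZZ)$. It is finitely generated.

\emph{Step 1. A nonzero integral.} The preimage of the segment $0\leq x\leq\mu$ in $C$ is an arc $\ell$. It joins the two points over $x=0$ and passes through the ramification point $\rho=0$. For $0<x\leq\mu$, let $\delta\in H_1(E_x,\ZZ)$ be the primitive class that vanishes at $x=0$. Its period
\[ I(x)=2\int_0^x\frac{du}{\sqrt{u(u-1)(u-x)}} \]
is positive and bounded. Therefore
\[ \varpi=\int_\ell I(x)^m\,\frac{d\rho}{\eta}
=\pm2\sqrt{-1}\int_{-\mu/\nu}^0\frac{I(\mu+\nu\rho)^m\,d\rho}{\sqrt{|\rho(\rho-1)(\rho-\kappa)|}}\neq0. \]
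We will prove that
\begin{equation}\label{eq.period}
2^{2m+1}r\varpi\in\Pi.
\end{equation}
This suffices, because $\Pi\cap\QQ\varpi$ is a cyclic group that depends neither on $n$ nor on $w$.

\emph{Step 2. Cycles as correspondences.} Choose a model over which $w$, $b_n$ and $g_n$ are defined and the equality of odd classes holds. Let $R$ be a connected component of its fiber over the chosen values of the six parameters. This is a smooth complex curve, and $b_n:R\to B$ is not constant. Let $\cF\to R$ be the family $E_\lambda$, with fiber power $\cF^m$. Over $R$ the scheme $A^m$ becomes $\cE^m\times\cF^m$. The cycle $\Gamma_n^m$ becomes the graph of the map $f:\cF^m\to\cE^m$ given by $b_n$ and $g_n$.

Let $\cP$ be any smooth projective compactification of $\cF^m$. Let $w'$ be the closure in $\cX\times\cP$ of an integral cycle representing $\sum_{s\in\Lambda_m}\sgn(s)\,s^*w$. We regard $w'$ as a correspondence, and we claim that
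\begin{equation}\label{eq.corr}
w'^*\omega_m=2^{2m+1}r\,f^*\omega_m\quad\text{in }H^{m+1,0}(\cP).
\end{equation}
A Hodge class on $\cX\times\cP$ acts on $\omega_m$ through its component in $H^{0,m+1}(\cX)\otimes H^{m+1,0}(\cP)$. The kernels of restriction from $H^{m+1}(\cX)$ to $\cE^m$ and from $H^{m+1}(\cP)$ to $\cF^m$ are Hodge substructures with no part of these types. By the K\"unneth formula, the action depends only on the restriction of the class to $\cE^m\times\cF^m$. There $w'$ is cohomologous to $r\sum\sgn(s)\,s^*\Gamma_n^m$. Each $s^*\Gamma^m_n$ is the graph of a map that pulls $\omega_m$ back to $\sgn(s)f^*\omega_m$. This proves (\ref{eq.corr}).

Since $w'$ is integral, all periods of $w'^*\omega_m$ lie in $\Pi$. It remains to show that $\varpi$ is a period of $f^*\omega_m$ for a suitable $\cP$.

\emph{Step 3. Lifting the arc.} At a point of $R$, the isogeny $g_n$ identifies $H_1(E_\lambda,\ZZ)$ with a sublattice of $H_1(E_x,\ZZ)$ whose quotient is cyclic of order $p^n$. The double cover $B\to\Aff^1\smallsetminus\{0,1\}$ is ramified, so it is surjective on fundamental groups. Thus the monodromy of $\cE$ contains $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. As $p$ is odd, these generate $\operatorname{SL}_2(\ZZ/p^n)$. Hence every such sublattice occurs at some point of $R$ over a general point of $B$. One of these sublattices is $\ZZ\delta+p^nH_1(E_x,\ZZ)$.

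Lift $\ell$ to a piecewise analytic path $\tilde\ell$ in the smooth completion $\bar R$, passing through a point where this sublattice occurs. Let $\bar\cF\to\bar R$ be the minimal elliptic surface that extends $\cF$. It is isogenous to the pull-back of $\cE$. So it has smooth fibers over the interior of $\tilde\ell$ and multiplicative fibers over the two ends. Along the interior, $\delta=g_{n*}\delta'$ for a flat \emph{integral} class $\delta'$. At each end, $\delta'$ is invariant under the local monodromy.

\emph{Step 4. Closing up the cycle.} Near a multiplicative fiber, write the smooth fibers as $\CC^*/q^\ZZ$. The invariant classes are the multiples of the unit circle. This circle specializes to a loop in the smooth part of the singular fiber. It is also homotopic to a loop that shrinks to a node.

Let $\cN\subset\bar\cF$ be the smooth locus of $\bar\cF\to\bar R$. By the preceding paragraph, we can choose two piecewise smooth families of loops $h_1,h_2:[0,1]\times S^1\to\bar\cF$ over $\tilde\ell$, both representing $\delta'$. The loops of $h_1$ are constant at both ends, and $h_2$ takes values in $\cN$. The variety
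\[ \bar\cF\times_{\bar R}\cN\times_{\bar R}\dots\times_{\bar R}\cN\qquad(m\text{ factors}) \]
is smooth, since it is smooth over $\bar\cF$. Take $\cP$ to be a compactification of it. The map $(h_1,h_2,\dots,h_2):[0,1]\times(S^1)^m\to\cP$ factors through $S^2\times(S^1)^{m-1}$, so it defines a class in $H_{m+1}(\cP,\ZZ)$. Integrating $f^*\omega_m$ over the loops first, we find that its period on this class is $\pm\varpi$. This proves (\ref{eq.period}).
\end{proof}

\subsection{Recognizing the Cubes}

Let $S\subset A=\cE\times E_\lambda$ be the smooth curve on which the coordinate $u$ of $\cE$ equals $a$ and the coordinate $u$ of $E_\lambda$ equals $a'$. Define three smooth closed subschemes of $A^3$:
\[ Z_0=\{\rho=\rho_0\},\qquad Z_1=S\times_BA\times_BA,\qquad Z_2=A\times_BS\times_BA. \]
They are stable under $\Lambda_3$ and defined over
\[ K_0=K_\lambda(\kappa,\mu,\nu,a,a',\rho_0). \]
They are disjoint from every $\Gamma_n^3$. Indeed, $\rho_0$ is transcendental over the field of definition of $b_n$, and $a,a'$ are algebraically independent over the field of definition of $g_n$.

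For $b\in B(K)$ we write $i_b$ for the Gysin map of the fiber over $b$. The fibers over $b$ and over $\iota b$ are the same abelian variety.

\begin{lemma}\label{lem.fibers}
Suppose that $w\in\CH^4(A^3)$ and $w|_{Z_0}=0$. Then $\odd{w}$ is a finite sum of classes $(i_b-i_{\iota b})\gamma$. In each of them $c=x(b)$ lies in $K_\lambda$, and $\gamma$ is a flat section of $(\VV_c\otimes\VV_\lambda)^{\otimes3}$ on a model of $K_\lambda$.
\end{lemma}

\begin{proof}
Let $K_1\subset K$ be the algebraic closure of the field generated by the six parameters other than $\rho_0$. The variety $A^3$ is defined over $K_1$. Specializing $w$ gives a cycle defined over $K_1$ that is algebraically equivalent to $w$. By Lemma~\ref{lem.alg}, $\odd{w}$ comes from a class $\alpha\in H^2(B_{M_1},\WW^{\otimes3})$, where $M_1$ is a model of $K_1$.

A point of $B(K)$ with $\rho=\rho_0$ defines a dominant generically finite map from a model of $K$ to $B_{M_1}$. By hypothesis, $\alpha$ pulls back to zero if that model is large enough. By Lemma~\ref{lem.spread}(1), $\alpha$ vanishes on a dense open subset of $B_{M_1}$. Over a suitable model $M$ of $K$, it therefore vanishes outside finitely many disjoint sections of $B_M\to M$. The Gysin sequence gives
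\[ \odd{w}=\sum_b i_b\gamma_b,\qquad\gamma_b\in H^0\big(M,(\VV_{x(b)}\otimes\VV_\lambda)^{\otimes3}\big). \]

A dominant map of smooth varieties has image of finite index on fundamental groups. If $x(b)\notin K_\lambda$, then $(x(b),\lambda):M\to\Aff^2$ is dominant. The monodromy is then Zariski dense in $\operatorname{SL}_2\times\operatorname{SL}_2$, so $\gamma_b=0$. If $x(b)\in K_\lambda$, then the local system comes from a model $M_\lambda$ of $K_\lambda$. After replacing $M_\lambda$ by a finite \'etale cover, $\pi_1(M)\to\pi_1(M_\lambda)$ is surjective, and $\gamma_b$ comes from $M_\lambda$ too. Applying $(1-\iota^*)/2$ finishes the proof.
\end{proof}

The Galois group lets us isolate one term of this sum.

\begin{lemma}\label{lem.galois}
There is a sequence $\sigma_n\in\Gal(K/K_0)$ converging to the identity, such that $\sigma_n$ exchanges $b_n$ and $\iota b_n$, and fixes every other $b\in B(K)$ with $x(b)\in K_\lambda$.
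\end{lemma}

\begin{proof}
The two points over $c\in K_\lambda$ are defined over $K_0(\sqrt{d_c})$, where
\[ d_c=\nu(c-\mu)(c-\mu-\nu)(c-\mu-\nu\kappa). \]
The valuation of $K_0$ along $\mu=c$ is $1$ on $d_c$ and $0$ on every other $d_{c'}$. So the $d_c$ are independent modulo squares, and $\Gal(K/K_0)\to\prod_c\{\pm1\}$ is surjective. This is an open map of metrizable profinite groups. The elements with a single entry $-1$, in position $c_n$, converge to the identity. Hence they have lifts that do the same.
\end{proof}

In particular, any given cycle on $A^m$ is fixed by $\sigma_n$ for all large $n$.

\begin{proposition}\label{prop.cubes}
Suppose that $w\in\CH^4(A^3)$ restricts to zero on $Z_0$, $Z_1$ and $Z_2$. Then $\odd{w-\sigma_nw}\in\QQ\,\odd{\Gamma_n^3}$ for every $n$.
\end{proposition}

\begin{proof}
Write $b=b_n$ and $c=c_n$. By the last two lemmas,
\[ \alpha:=\odd{w-\sigma_nw}=(i_b-i_{\iota b})\gamma, \]
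where $\gamma$ is a flat section of $(\VV_c\otimes\VV_\lambda)^{\otimes3}$ on a model $M_\lambda$ of $K_\lambda$. We may assume that $g_n$ is defined over $M_\lambda$. The class $\alpha$ vanishes on $Z_1$ and $Z_2$, because these are stable under $\sigma_n$ and $\Lambda_3$. Let $q$ be the component of the class of $\Gamma_n$ in $\VV_c\otimes\VV_\lambda$. Then $\odd{\Gamma_n^3}=\frac12(i_b-i_{\iota b})q^{\otimes3}$, so it suffices to show that $\gamma\in\QQ\,q^{\otimes3}$. We do this by degenerating the function $x$ to a constant.

Let $M$ be the smooth seven-dimensional variety of tuples
\[ (\tau,\kappa,\rho_0,\nu,b,P,P'). \]
Here $\tau\in M_\lambda$, $\kappa\neq0,1$, and $\rho_0,\nu$ are arbitrary. The point $b\in C$ has $\eta(b)\neq0$, and the points $P\in E_{c(\tau)}$ and $P'\in E_{\lambda(\tau)}$ are not $2$-torsion. The formulas
\[ \mu=c-\nu\rho(b),\qquad a=u(P),\qquad a'=u(P') \]
make an affine open subset of $M$ a model of $K$. They also define $B$, $A$ and $Z_1$ over all of $M$, with
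\[ x=c+\nu(\rho-\rho(b)). \]
Remove the locus $x=a$ from $B$. Then $Z_1$ is smooth over $M$. Both $b$ and $\iota b$ are sections of $B$ over all of $M$, because $c\neq0,1,a$. So the formula for $\alpha$ defines a class over all of $M$. By Lemma~\ref{lem.spread}(2), its restriction to $Z_1$ vanishes over a dense open subset of the divisor $\nu=0$.

Set $\nu=0$ and fix very general complex values of $\tau$, $\kappa$ and $\rho_0$. Put $J=E_c\times E_\lambda$. The remaining parameters $(b,(P,P'))$ range over a dense open subset $O\subset C\times J$. Now $x$ is the constant $c$. So $B=C$ and $A=C\times J$, and $Z_1$ has the component $C\times\{(P,P')\}\times J^2$. Let $\Delta$ and $\Delta^\iota$ be the graphs in $C\times C$ of the identity and of $\iota$. What we have shown is that
\[ (\Delta-\Delta^\iota)\times\gamma_\tau\in H^2(C\times C)\otimes H^6(J\times J^2) \]
vanishes on $C\times O\times J^2$.

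The curve $C$ is an elliptic curve with one point removed, and $\Delta-\Delta^\iota$ is a nondegenerate tensor in $H^1(C)\otimes H^1(C)$. Put $H=H^1(E_c)\otimes H^1(E_\lambda)\subset H^2(J)$. By the K\"unneth formula, $\gamma_\tau\in H'\otimes H\otimes H$, where
\[ H'=\{\,y\in H\;:\;H^1(C)\otimes y\text{ vanishes in }H^3(O)\,\}. \]
The space $H'$ is a Hodge substructure of $H$. It has no part of type $(2,0)$, since a holomorphic three-form survives on $O$. So it consists of Hodge classes. As $E_\lambda$ has no complex multiplication, $H'\subset\QQ\,q$.

The same argument applies to $Z_2$ and the second factor. Hence $\gamma_\tau=q\otimes q\otimes y$ for some $y\in H$. Since $\gamma$ and $q$ are invariant under $\pi_1(M_\lambda)$, so is $y$. The isogeny identifies $H$ with the endomorphisms of the absolutely irreducible representation $\VV_\lambda$. By Schur's lemma $y\in\QQ\,q$.
\end{proof}

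\section{Unbounded Torsion}\label{sec.torsion}

In \S\S\,\ref{sec.torsion}--\ref{sec.failure} the field $k$ is algebraically closed, of transcendence degree at least seven over $\QQ$. We fix an embedding $K\subset k$, and $p$ is still an odd prime.

\begin{theorem}\label{thm.torsion}
There exist a smooth projective variety $Y$ of dimension eight over $k$, and disjoint smooth closed subschemes $Z,W\subset Y$, with the following data for $n\geq1$: classes $\xi_n\in\Omega^4(Y)$ and $\zeta_n\in\Omega^4(W)$, homomorphisms $\psi_n$ from $\CH^4(W)$ to a $\QQ$-vector space, and nonzero vectors $y_n$ in that space. For some integer $N\geq1$ independent of $n$, they satisfy:

$\operatorname{(P_1)}$ $\xi_n|_Z=0$ and $\xi_n|_W=p^n\zeta_n$.

$\operatorname{(P_2)}$ $\psi_n(\bar\zeta_n)=y_n$, and $\psi_n(\bar\zeta_l)=0$ for $l\neq n$.

$\operatorname{(P_3)}$ Every element of $\CH^4(W)$ is killed by $\psi_n$ for all large $n$.

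$\operatorname{(P_4)}$ $\im\psi_n\cap\QQ\,y_n\subset N^{-1}\ZZ\,y_n$.

$\operatorname{(P_5)}$ If $w\in\CH^4(Y)$ and $w|_Z=0$, then $\psi_n(w|_W)\in p^nN^{-1}\ZZ\,y_n$.
\end{theorem}

\begin{proof}
Assume first that $k=K$. The group $\{\pm1\}^2$ acts on $A$ through the two inversions. For $s$ in this group define a closed embedding
\[ j_s:A^2\longrightarrow A^3,\qquad(z,z')\longmapsto(z,sz,z'). \]
Place $Z_0,Z_1,Z_2$ and the four subschemes $j_s(A^2)$ in seven different fibers of $A^3\times\PP^1\to\PP^1$. By embedded resolution, $A^3\times\PP^1$ has a smooth projective compactification $Y$ in which the closure of their union is smooth. Let $Z$ be the closure of the first three, and $W$ the closure of the last four.

Let $\xi_n$ be the class of the smooth projective subvariety $\Gamma_n^3\times\PP^1\subset Y$. It is disjoint from $Z$, so $\xi_n|_Z=0$. Put $J=E_{c_n}\times E_\lambda$, the fiber of $A$ over $b_n$. The subvariety $J^3\times\PP^1$ meets each component of $W$ transversally in a copy of $J^2$. So the restriction of $\xi_n$ to the component indexed by $s$ is the push-forward from $J^2$ of $(\Gamma_n\cdot s\Gamma_n)\times\Gamma_n$. The intersection is taken in $\Omega^2(J)=\CH_0(J)$.

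If $\sgn(s)=1$, then $s\Gamma_n=\Gamma_n$. This curve has trivial normal bundle, so the intersection is zero. If $\sgn(s)=-1$, then $s\Gamma_n$ is the graph of $-g_n$. The intersection is then the divisor $\ker(2g_n)$ on $\Gamma_n\cong E_\lambda$. The elements of $\ker(2g_n)\cong(\ZZ/2)^2\times\ZZ/p^n$ add up to zero, so this divisor is equivalent to $4p^n[0]$. Define $\zeta_n$ to be $4[\{0\}\times\Gamma_n]$ on the two components with $\sgn(s)=-1$, and zero on the other two. Then $\operatorname{(P_1)}$ holds.

For $\alpha\in\CH^4(W)$, let $\alpha_s$ be its restriction to the copy of $A^2$ indexed by $s$. Let $\pi:A^2\to A$ be the second projection. Put
\begin{gather*}
\Theta(\alpha)=\sum_s\sgn(s)\,\pi_*\alpha_s\in\CH^2(A),\\
\psi_n(\alpha)=\odd{\Theta(\alpha)-\sigma_n\Theta(\alpha)}\in\HH^4(A).
\end{gather*}
We have $\Theta(\bar\zeta_l)=-8\Gamma_l$. The automorphism $\sigma_n$ fixes $\Gamma_l$ for $l\neq n$ and takes $\Gamma_n$ to $\iota\Gamma_n$. So $\operatorname{(P_2)}$ holds with $y_n=-16\odd{\Gamma_n}$. Property $\operatorname{(P_3)}$ holds because $\sigma_n\to1$. Proposition~\ref{prop.period} with $m=1$ shows that $y_n\neq0$, and that $\operatorname{(P_4)}$ holds with $N=16N_0$.

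For $\operatorname{(P_5)}$, consider the operator $\Theta'=\sum_s\sgn(s)\,\pi_*j_s^*$ from $A^3$ to $A$, on cycles and on $\HH^*$. It commutes with $\sigma_n$, with $\iota$, and with the inversions in the last factor $A$. Precomposing it with an inversion in either of the first two factors permutes its terms and changes its sign. Hence
\[ \odd{\Theta'w}=\Theta'\odd{w}\quad\text{for all }w\in\CH^4(A^3). \]
Now let $w\in\CH^4(Y)$ with $w|_Z=0$. Its restriction $w^\circ$ to a fiber $A^3$ over $\PP^1$ does not depend on the fiber. So $w^\circ$ vanishes on $Z_0,Z_1,Z_2$, and $\Theta(w|_W)=\Theta'w^\circ$. By Proposition~\ref{prop.cubes}, $\odd{w^\circ-\sigma_nw^\circ}=r\odd{\Gamma_n^3}$ for some $r\in\QQ$. By Proposition~\ref{prop.period} with $m=3$, we have $N_0r\in\ZZ$. Since $\Theta'\Gamma_n^3=-8p^n\Gamma_n$, we obtain
\[ \psi_n(w|_W)=r\,\Theta'\odd{\Gamma_n^3}=\tfrac12\,r\,p^n\,y_n. \]
This proves $\operatorname{(P_5)}$.

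For general $k$ we extend scalars. A class on $W_k$ spreads out over a smooth $K$-variety. Its fiber at a $K$-point is a class on $W$, well defined up to algebraic equivalence. By Lemma~\ref{lem.alg}, $\psi_n$ kills algebraically trivial classes, so this defines $\psi_n$ on $\CH^4(W_k)$. A relation $w|_Z=0$ spreads out and specializes as well. Hence all five properties persist.
\end{proof}

\begin{corollary}\label{cor.torsion}
Let $Q$ be the quotient of $\CH^4(W)$ by the restrictions of the classes on $Y$ that vanish on $Z$. Then the $p$-primary torsion of $Q$ is not the sum of a divisible group and a group of finite exponent.
\end{corollary}

\begin{proof}
The classes $\bar\zeta_n$ are $p$-primary torsion in $Q$ by $\operatorname{(P_1)}$. If the statement were false, there would be an $e$ such that $p^e\bar\zeta_n\in p^nQ$ for all $n$. Apply $\psi_n$ and use $\operatorname{(P_2)}$, $\operatorname{(P_5)}$ and $\operatorname{(P_4)}$. This gives $p^e\in p^nN^{-1}\ZZ$, which fails for large $n$.
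\end{proof}

\section{Failure of Localization and Descent}\label{sec.failure}

\subsection{A Pull-back with Nonzero Defect}

Take $Y$, $Z$ and $W$ from Theorem~\ref{thm.torsion}. Let $T=\Gm$ act trivially on $Y$, and on $\PP^1$ with tangent weight $p$ at $0$. Let $V$ be the blowup of $Y\times\PP^1$ along $W\times\{0\}$. The strict transform $\tilde W$ of $W\times\PP^1$ is isomorphic to $W\times\PP^1$. The exceptional divisor cuts it in its fiber $W_0\cong W$ over $0$. Consider the embedding
\[ h:(Z\times\{\infty\})\sqcup W_0\longrightarrow V. \]

\begin{proposition}\label{prop.defect}
The group $\Def(h^*)$ contains the quotient of the group of bounded integer sequences by the sequences of finite support. In particular its rank is at least $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
The first Chern class of the character of weight $p$ is the $p$-series of the formal group law. Write it as
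\[ e=t(p-\theta), \]
where $\theta\in t\,\LL[[t]]$ has degree zero. For a bounded integer sequence $\epsilon=(\epsilon_n)$ put
\[ g_\epsilon=\sum_{n\geq1}\epsilon_n\,t\,\theta^n\zeta_n\in\Omega^5_T(W_0). \]

We first show that $(0,g_\epsilon)$ lies in the image of $h^*$ at every level. By $\operatorname{(P_1)}$, the pull-back of $t\xi_n$ from $Y$ restricts to $(0,tp^n\zeta_n)$. Given $\alpha\in\Omega_T^*(W)$, pull it back to the exceptional divisor and push it forward to $V$. The resulting class restricts to $(0,e\alpha)$. Since $t\theta^n\equiv tp^n$ modulo $e$, each $(0,t\theta^n\zeta_n)$ lies in $\im h^*$. At any given level only finitely many terms of $g_\epsilon$ are nonzero. So $\epsilon\mapsto(0,g_\epsilon)$ is a homomorphism to $\Def(h^*)$, and it kills the sequences of finite support.

Suppose now that $(0,g_\epsilon)=h^*y$. We must show that $\epsilon$ has finite support. Let $w\in\Omega^*(Y)[[t]]$ be the restriction of $y$ to $Y\times\{\infty\}$. Then $w|_Z=0$. By the projective bundle formula, $y|_{\tilde W}=f'+f\cdot[W_0]$ with $f',f\in\Omega^*(W)[[t]]$. Restricting this to the fibers over $0$ and $\infty$ gives
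\begin{equation}\label{eq.congruence}
g_\epsilon=w|_W+ef.
\end{equation}

We pass to Chow groups through $K$-theory. Compose $\Omega^*\to K^0$, at $\beta=1$, with the integral characteristic class $24\ch_4:K^0\to\CH^4$, the fourth Newton polynomial in the Chern classes. This gives an additive map $\chi$ that commutes with pull-backs and is linear over $\LL\to\ZZ$. By Riemann--Roch, $\chi(\zeta_n)=24\bar\zeta_n$ modulo torsion. Under $\LL\to\ZZ$ the series $p-\theta$ becomes
\[ \Phi(t)=\frac{1-(1-t)^p}{t}=p-\vartheta(t),\qquad\vartheta\in t\,\ZZ[t]. \]
Apply $\psi_n\chi$ to the coefficients of (\ref{eq.congruence}). By $\operatorname{(P_2)}$,
\[ 24\,\epsilon_n\,t\,\vartheta^n\,y_n=\psi_n\chi(w|_W)+t\,\Phi\cdot\psi_n\chi(f). \]
By $\operatorname{(P_5)}$, the first term on the right lies in $p^nN^{-1}\ZZ[[t]]\,y_n$. As $\Phi$ is invertible in $\QQ[[t]]$, all coefficients of $\psi_n\chi(f)$ lie in $\QQ\,y_n$. By $\operatorname{(P_4)}$, we can write $N\psi_n\chi(f)=\varphi_ny_n$ with $\varphi_n\in\ZZ[[t]]$.

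Put $u_n=(p^n-\vartheta^n)/\Phi$, a polynomial with integer coefficients. We get
\[ t\,\Phi\cdot(\varphi_n+24N\epsilon_nu_n)\equiv0\pmod{p^n}. \]
The series $t\Phi$ is nonzero modulo $p$, so it is not a zero divisor in $(\ZZ/p^n)[[t]]$. Hence
\begin{equation}\label{eq.final}
\varphi_n\equiv-24N\epsilon_nu_n\pmod{p^n}.
\end{equation}

Write $1/\Phi=\sum_jd_jt^j$ in $\QQ[[t]]$, and fix $j$. For $n>j$, the coefficient of $t^j$ in $u_n$ is $p^nd_j$. For large $n$, the coefficient of $t^j$ in $\varphi_n$ is zero by $\operatorname{(P_3)}$. So (\ref{eq.final}) shows that
\[ 24N\epsilon_nd_j\in\ZZ\quad\text{for all large }n. \]
The polynomial $\Phi$ vanishes at $1-z$, where $z$ is a primitive $p$th root of unity. This root lies in the open $p$-adic unit disc, so the $d_j$ are $p$-adically unbounded. Choose $j$ such that $24N\epsilon_nd_j\notin\ZZ$ for each of the finitely many nonzero values of $\epsilon_n$. It follows that $\epsilon_n=0$ for all large $n$.

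Finally, the quotient group in the statement is torsion-free and has cardinality $2^{\aleph_0}$, so this is also its rank.
\end{proof}

\subsection{The Main Theorem}

We need two facts about the theory $\MGL^G_*$, both proved in \cite{KR}. It satisfies the analogue of $\operatorname{(L)}$, and there is a natural surjection $\MGL^G_*(X)\to\Omega^G_*(X)$ for every $G$-scheme $X$.

\begin{theorem}\label{thm.main}
Let $k$ be an algebraically closed field of transcendence degree at least seven over $\QQ$, for example $k=\CC$. Let $G$ be a linear algebraic group over $k$ that contains $\Gm$. Then there is a smooth $G$-scheme $X$, with a smooth invariant divisor $D$, such that each of the following groups has rank at least $2^{\aleph_0}$:
\begin{enumerate}
\item the homology of $\Omega^G_*(D)\to\Omega^G_*(X)\to\Omega^G_*(X\smallsetminus D)$;
\item the middle homology of $(\ref{eq.D})$ for the envelope $(\ref{eq.envelope})$;
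\item the kernel of $\MGL^G_*(X\smallsetminus D)\to\Omega^G_*(X\smallsetminus D)$.
\end{enumerate}
For $G=\Gm$ one can take $X$ to be a projective variety of dimension ten.
\end{theorem}

\begin{proof}
For $G=\Gm$, statement (1) follows from Proposition~\ref{prop.defect} and Lemma~\ref{lem.pull.push}. For general $G$, induce this example from a subgroup $\Gm\subset G$ and use \S\,\ref{induction}. Statement (2) follows from (1) and Lemma~\ref{lem.descent}.

For (3), take an element of the kernel, lift it to $\MGL^G_*(X)$, and map the lift to $\Omega^G_*(X)$. By localization for $\MGL^G_*$, this defines a homomorphism to the group in (1). It is surjective because $\MGL^G_*(X)\to\Omega^G_*(X)$ is.
\end{proof}

\begin{corollary}
For a connected linear algebraic group $G$ over $k$, the following are equivalent: $\Omega^G_*$ satisfies $\operatorname{(L)}$; $\Omega^G_*$ satisfies $\operatorname{(D)}$; $G$ is unipotent.
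\end{corollary}

\begin{proof}
If $G$ is not unipotent, it contains $\Gm$, and both properties fail by the theorem. If $G$ is unipotent, then $X\times U_i\to X_i$ is a tower of $\mathbb{G}_a$-torsors. The extended homotopy property then identifies $\Omega^G_*(X)$ with $\Omega_*(X)$. An equivariant envelope for a connected group is also an ordinary envelope. So both properties hold by \cite{LM} and \cite{GKdescent}.
\end{proof}

\begin{remark}
The failure persists when $\Omega^G_*$ is tensored with $\QQ$ after the limit. Thus in the rational statements of \cite{KR} it is essential that the coefficients are extended before the limit.
\end{remark}

\begin{remark}
The proofs of Lemma~\ref{lem.pull.push} and Proposition~\ref{prop.defect} apply without change to $K$-theory in place of cobordism. For $T=\Gm$, the limit $\varprojlim G_0(X_i)$ is the completion of $G_0^T(X)$ at the augmentation ideal. So for our complex variety $X$, the exact sequence $G^T_0(D)\to G^T_0(X)\to G_0^T(X\smallsetminus D)$ is no longer exact after completion.
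\end{remark}

\section{Localization under Finite Generation}\label{sec.positive}

In this section $k$ is any field of characteristic zero. Following Landweber \cite{La}, we obtain the Mittag-Leffler condition in cobordism from $K$-theory by means of Chern classes.

\begin{theorem}\label{thm.positive}
Let $T$ be a split torus and $D\subset X$ an invariant closed subscheme of a $T$-scheme. Suppose that $X$ has a finite filtration by invariant closed subsets, one of which is $D$. Suppose that each successive difference has the form $T/H\times S$, where $T$ acts trivially on $S$ and $\CH_*(S)$ is finitely generated. Then $(\ref{eq.L})$ is exact for $G=T$.
\end{theorem}

\begin{proof}
Write $T=\Gm^r$, with coordinate characters $\chi_1,\dots,\chi_r$, and take $U_n=(\Aff^n\smallsetminus\{0\})^r$. Localization in equivariant $K$-theory gives
\[ G_0(X_n)=G_0^T(X)/I_nG_0^T(X),\qquad I_n=\big((1-\chi_1)^n,\dots,(1-\chi_r)^n\big), \]
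and likewise for $D$. For a stratum, $G_0^T(T/H\times S)=R(H)\otimes G_0(S)$. Also, $(T/H\times S)_n$ is open in a vector bundle over $S\times(\PP^{n-1})^r$. So $G_0^T(D)$ and $G_0^T(X)$ are finitely generated over the Noetherian ring $R(T)$, and each $\CH_*(D_n)$ is finitely generated. It follows that $\Omega_*(D_n)$ is finitely generated in each degree.

Let $N_n$ be the kernel of $\Omega_*(D_n)\to\Omega_*(X_n)$. The system $\Omega_*(D_n)$ has surjective transition maps, which gives exactness of (\ref{eq.L}) on the right. For exactness in the middle, it suffices to show that $(N_n)$ is Mittag-Leffler in each degree. Fix $n$. By finite generation, it is enough to find $m\geq n$ such that the images of $\varprojlim N_l$ and of $N_m$ span the same subspace of $N_n\otimes\QQ$. Call these subspaces $P\subset P'$. They are graded $\LL$-modules.

Embed $X$ as a nowhere dense invariant closed subscheme of a smooth $T$-variety $M$. We regard the groups of $D_l$ and $X_l$ as cohomology of $M_l$ with supports, graded by codimension in $M_l$. For cobordism this uses the identification with $\MGL^{2*,*}$ with supports \cite{Le}. The following maps commute with the transition maps and with enlarging the support:
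\begin{enumerate}
\item the Chern character, an isomorphism $G_0\otimes\QQ\cong\CH^*\otimes\QQ$;
\item an $\LL$-linear isomorphism $\Omega^*\otimes\QQ\cong\CH^*\otimes\LL\otimes\QQ$, which reduces to the natural map modulo $\LL^{<0}$ \cite[\S\,10]{NSO};
\item the Chern classes $c_j:G_0\to\Omega^j$ for $j\geq1$, which lift those with values in $\CH^j$. They exist because $K$-theory with supports is represented by $\ZZ\times B\mathrm{GL}$ \cite{MV}.
\end{enumerate}

Let $L^j$ be the kernel of $\CH^j(D_l)\otimes\QQ\to\CH^j(X_l)\otimes\QQ$ for large $l$. It is independent of $l$ by \cite{EG}, and $L^0=0$. Let $\bar L$ be the image of $\bigoplus L^j$ at level $n$. Choose $m$ so large that these kernels have stabilized for all $j\leq\dim M_n$. By (2), $P'=\bar L\otimes\LL$.

Let $x\in L^j$. By (1), it defines an element of the kernel of the completion of $G_0^T(D)\otimes\QQ\to G_0^T(X)\otimes\QQ$ at the augmentation ideal. Completion is exact on finitely generated modules. So there is a class $\xi$ in the kernel of $G_0^T(D)\to G_0^T(X)$ whose Chern character at level $n$ is $dx$, for some integer $d\geq1$. By (3), the classes $c_j(\xi)$ form an element of $\varprojlim N_l$. Its image in $\CH^j(D_n)\otimes\QQ$ is $\pm(j-1)!\,dx$.

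Thus $P$ maps onto $P'/\LL^{<0}P'=\bar L$. The degrees in $P'$ are bounded above, so $P=P'$ by the graded Nakayama lemma.
\end{proof}

The theorem applies in particular to every invariant closed subscheme of a quasiprojective toric variety. For finitely generated fields $k$, Bass's conjecture for Chow groups predicts the hypothesis of our last statement.

\begin{corollary}
If the Chow groups of all varieties over $k$ are finitely generated, then $\Omega^G_*$ satisfies $\operatorname{(L)}$ for every linear algebraic group $G$ over $k$.
\end{corollary}

\begin{proof}
By \S\,\ref{induction} we may assume that $G=\mathrm{GL}_r$. Let $T$ be the diagonal torus. The map $X\times^TU_i\to X\times^GU_i$ is a tower of affine bundles over a full flag bundle. So the complex (\ref{eq.L}) for $T$ is a direct sum of $r!$ shifted copies of the complex for $G$. For $T$, Thomason's generic slice theorem \cite[Proposition 4.10]{Th} says that every reduced $T$-scheme has a nonempty invariant open subset of the form $T/H\times S$. Noetherian induction gives the filtration required in Theorem~\ref{thm.positive}.
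\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} T.~Alexandrou, \emph{Torsion in Griffiths groups}, arXiv:2303.04083.

\bibitem{BE} S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996), 303--314.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{De} D.~Deshpande, \emph{Algebraic cobordism of classifying spaces}, arXiv:0907.4437.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{GK} J.~L. Gonz\'alez and K.~Karu, \emph{Bivariant algebraic cobordism}, Algebra Number Theory \textbf{9} (2015), 1293--1336. Section numbers refer to the arXiv version.

\bibitem{GKdescent} J.~L. Gonz\'alez and K.~Karu, \emph{Descent for algebraic cobordism}, J. Algebraic Geom. \textbf{24} (2015), 787--804.

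\bibitem{HM} J.~Heller and J.~Malag\'on-L\'opez, \emph{Equivariant algebraic cobordism}, J. Reine Angew. Math. \textbf{684} (2013), 87--112.

\bibitem{Ka} N.~M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

\bibitem{KR} A.~A. Khan and C.~Ravi, \emph{Equivariant generalized cohomology via stacks}, arXiv:2209.07801, version of September 2025.

\bibitem{Kr} A.~Krishna, \emph{Equivariant cobordism of schemes}, Doc. Math. \textbf{17} (2012), 95--134.

\bibitem{La} P.~S. Landweber, \emph{Elements of infinite filtration in complex cobordism}, Math. Scand. \textbf{30} (1972), 223--226.

\bibitem{Le} M.~Levine, \emph{Comparison of cobordism theories}, J. Algebra \textbf{322} (2009), 3291--3317.

\bibitem{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, Springer, 2007.

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

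\bibitem{Mu} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem{NSO} N.~Naumann, M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. \textbf{14} (2009), 551--593.

\bibitem{Nori} M.~V. Nori, \emph{Cycles on the generic abelian threefold}, Proc. Indian Acad. Sci. Math. Sci. \textbf{99} (1989), 191--196.

\bibitem{SchoenCM} C.~Schoen, \emph{Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. \textbf{53} (1986), 771--794.

\bibitem{Schoen} C.~Schoen, \emph{Complex varieties for which the Chow group mod $n$ is not finite}, J. Algebraic Geom. \textbf{11} (2002), 41--100.

\bibitem{Schreieder} S.~Schreieder, \emph{Infinite torsion in Griffiths groups}, arXiv:2011.15047.

\bibitem{Sh} V.~V. Shokurov, \emph{Shimura integrals of cusp forms}, Math. USSR Izv. \textbf{16} (1981), 603--646.

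\bibitem{Th} R.~W. Thomason, \emph{Comparison of equivariant algebraic and topological $K$-theory}, Duke Math. J. \textbf{53} (1986), 795--825.

\bibitem{Totaro} B.~Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. \textbf{183} (2016), 363--375.

\bibitem{Zu} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
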